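# The contact process on scale-free random graphs with infinite variance: Epidemic threshold and extinction time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the contact process on simple rank-one random graphs with degree exponent $\tau\in(2,3)$, when the infection rate $\lambda$ tends to zero with the network size $n$. We identify the epidemic threshold, including its constant. It exceeds $d_{\max}^{-1/2}$ by a factor of order $(\log n)^{1/2}(\log\log n)^{1/(2\tau-2)}$. We also obtain exact first-order asymptotics for the logarithm of the extinction time, over a polynomial range of $\lambda$. For $\tau<5/2$ this range ends at $\lambda\approx n^{-(3-\tau)/2}$, where the growth exponent of that logarithm jumps. The proofs reduce the dynamics to the hubs, which communicate either directly or through one intermediate vertex.

---

In the contact process, or SIS epidemic, an infected vertex recovers at rate one and infects each neighbor at rate $\lambda$. On power-law random graphs, every fixed $\lambda>0$ sustains the infection for a very long time [6, 14]. The epidemic threshold therefore vanishes with $n$, and its rate of decay has been debated for many years [2, 4, 5]. Huang and Durrett [11] determined the polynomial order of the threshold for $\tau>3$. To our knowledge, no sharp result is available for the infinite-variance case $\tau\in(2,3)$.

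We treat this case using an idea from Dhara's work on critical percolation [8, Chapters 3 and 6]. There, deleting the hubs leaves a subcritical graph that is controlled by counting paths, and under the single-edge constraint the hubs meet through common neighbors. We show that the same reduction determines the probability of the rare event that an epidemic dies out. Our contributions are the following:

1. We find the sharp threshold above which an infection started at the largest hub reaches a positive fraction of the graph.
2. We give an explicit formula for the logarithm of the extinction time whenever the infection is sustained by hubs.
3. For $\tau<5/2$, we find a second, discontinuous transition at the critical percolation scale of [8].

## 1. Main results

### 1.1 Definitions and notation

Throughout, $\tau\in(2,3)$ and $\alpha=1/(\tau-1)$. We write whp for "with probability tending to one", and $c,C$ for positive constants that may change between lines.

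**Assumption 1.** Let $w_i=c_F(n/i)^\alpha$ for $i\in[n]$, where $c_F>0$, and let $\ell_n=\sum_i w_i$. The graph $G_n$ contains each edge $\{i,j\}$ independently with probability $p_{ij}$, where
$$\frac{w_iw_j}{\ell_n+w_iw_j}\le p_{ij}\le \min\Big\{\frac{w_iw_j}{\ell_n},1\Big\}.$$

This includes the generalized random graph, the Chung–Lu model and the simple Norros–Reittu model. Let $d_i$ be the degree of $i$. Let $T_n$ be the extinction time of the contact process on $G_n$ started with all vertices infected.

### 1.2 Results for the extinction time

We take $\lambda=\lambda_n=n^{-b+o(1)}$. Put $b_0=0$ if $\tau>5/2$, and $b_0=(3-\tau)/2$ if $\tau\le5/2$. For $b_0<b\le\alpha/2$, define the positive constant
$$\kappa(b)=\begin{cases}(2\tau-5)b,& b\le 1/4,\\ \min\{(2\tau-1)b-1,\ 2b-(3-\tau)\},& b\ge1/4,\end{cases}$$
and set
$$a_i=\lambda^2w_i,\qquad \Gamma=\kappa(b)\log n,\qquad \Psi=a_1+\sum_{i\ge2}(a_i-\Gamma)_+ .$$

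**Theorem 1 (Hub-driven regime).** *Suppose that Assumption 1 holds, $b_0<b\le\alpha/2$, and $\liminf_n a_1/\log n>0$. Then*
$$\frac{\log T_n}{\Psi}\xrightarrow{\ \mathbb P\ }1 .$$

The last hypothesis is automatic when $b<\alpha/2$. If $a_1/\log n\to\infty$, then comparison with an integral gives
$$\Psi=(1+o(1))\,\frac{(\lambda^2w_1)^{\tau-1}}{(\tau-2)\,(\kappa(b)\log n)^{\tau-2}}.\tag{1.1}$$

**Theorem 2 (Collective regime).** *Suppose that Assumption 1 holds, $\tau\le5/2$ and $0<b<(3-\tau)/2$. Then*
$$\frac{\log\log T_n}{\log n}\xrightarrow{\ \mathbb P\ }1-\frac{b(\tau-1)}{3-\tau}.$$

In Theorem 1 the corresponding exponent is $1-2b(\tau-1)$. So for $\tau<5/2$, the exponent jumps from $(\tau-2)^2$ to $(3-\tau)/2$ as $\lambda$ increases through $n^{-(3-\tau)/2}$.

### 1.3 Results for the epidemic threshold

Following Boguñá, Castellano and Pastor-Satorras [2], start with only vertex $1$ infected. Let the *coverage* $\mathrm{Cov}_n$ be the number of vertices that are ever infected. Let $\zeta>0$ be the limiting fraction of vertices in the giant component. Define
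$$\kappa_*=\kappa(\alpha/2)=\min\{\alpha/2,\ \alpha-(3-\tau)\},\qquad L_n=\frac{\log\log n}{|\log(\tau-2)|},$$
$$\lambda_c(n)=\Big(\frac{\log n}{w_1}\Big)^{1/2}\Big(\frac{\alpha(\tau-2)\kappa_*^{\tau-2}}{2}\,L_n\Big)^{\alpha/2}.$$

**Theorem 3 (Epidemic threshold).** *Under Assumption 1, for each $\delta\in(0,1)$,*
$$\frac{\mathrm{Cov}_n}{n}\xrightarrow{\ \mathbb P\ }\begin{cases}0&\text{if }\lambda\le(1-\delta)\lambda_c(n),\\ \zeta&\text{if }\lambda\ge(1+\delta)\lambda_c(n).\end{cases}$$

### 1.4 Discussion

**Relation to previous work.** For fixed $\lambda$, the extinction time on power-law configuration models is exponential in $n$ [14]. The order of the metastable density as $\lambda\downarrow0$ was found in [15], where the value $\tau=5/2$ also appears. For vanishing $\lambda$, Ganesh, Massoulié and Towsley [9] proved fast extinction below the inverse spectral radius and gave isoperimetric criteria for survival.

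Castellano and Pastor-Satorras [4] predicted a threshold of order $d_{\max}^{-1/2}$ for $\tau>5/2$, and of order $\langle d\rangle/\langle d^2\rangle$ for $\tau<5/2$. Huang and Durrett [11] proved the predicted exponent for $\tau>3$, taking survival for a time $\exp(n^\varepsilon)$ as the criterion.

Mutual reinfection of hubs is the mechanism in [2, 6], and it was formalized as cumulative merging in [13]. The heuristic of [5] suggests the order $(\log n/d_{\max})^{1/2}$ for $5/2<\tau<3$. By Theorem 1, this is the scale on which hubs begin to cooperate. By Theorem 3, the epidemic threshold is larger by an unbounded factor.

**Effect of the single-edge constraint.** For $\tau<5/2$, the predicted value $\langle d\rangle/\langle d^2\rangle\asymp n^{-(3-\tau)/(\tau-1)}$ is polynomially smaller than $\lambda_c(n)$. Thus, on simple graphs with the natural maximal degree, the exponent of the threshold does not change at $\tau=5/2$. Instead, its constant changes form at $\tau=2+1/\sqrt2$. Above this value, hubs infect each other mainly along the edge joining them, and below it mainly through common neighbors. The scale $n^{-(3-\tau)/2}$ of the second transition is the critical percolation scale of [8]; see also [1].

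**Proof ideas.** Hub $i$ and its neighbors hold the infection for a time of about $e^{a_i}$, and a typical hub is reinfected from outside after a time of about $e^{\Gamma}$. Extinction requires all hubs to fail within one such interval, which explains $\Psi$.

For the upper bound we remove the hubs and count paths as in [8], and combine the required rare events by the Harris inequality. For the lower bound we construct one Lyapunov function for all hubs together. It starts from the exponential function for a single star used by Pemantle [17] and in [11]. We modify it so that products can be taken over stars that share leaves. Each shared leaf then contributes exactly the order of a two-step transmission.

**Scope.** Theorem 2 gives an exponent only, and we do not treat $b=b_0$. Multigraphs, and models with the degrees cut off at $\sqrt n$ as in the simulations of [5], are not covered.

**Organization.** Section 2 derives Theorems 1 and 2 from two deterministic propositions and two lemmas about $G_n$. These are proved in Sections 3–5. Theorem 3 is proved in Section 6.

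## 2. Proofs of Theorems 1 and 2

### 2.1 Key ingredients

Let $G$ be a simple graph on $[n]$ and let $H\subset[n]$. Write $A_H$ for the adjacency matrix of $G-H$, and define
$$m(H)=\sum_\gamma(2\lambda)^{|\gamma|}.$$
The sum runs over oriented self-avoiding paths that join two distinct vertices of $H$ and have no interior vertex in $H$. Here $|\gamma|$ is the number of edges.

**Proposition 4 (Upper bound).** *Let $n\ge2$, $0<\varepsilon\le1/20$, $\lambda\|A_H\|\le\varepsilon$ and $60\log n\le t\le n$. The extinction time $T$ on $G$ satisfies*
$$\mathbb E[T]\le 2t\,e^{t\,m(H)}\prod_{i\in H}\frac1{1-e^{-\nu_i}},\qquad \nu_i=\frac{\varepsilon t}{200\log n}\,e^{-(1+4\varepsilon)\lambda^2d_i}.$$

For the lower bound, regard $[k]$ as the set of hubs and fix an integer $s\in[k]$. Let $\mathcal N_j$ be the set of neighbors of $j\in[k]$ outside $[k]$, and put
$$D_j=|\mathcal N_j|,\qquad \hat a_j=\lambda^2D_j,\qquad S=\sum_{j\le k}\hat a_j .$$
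Let $S_*$ be the sum of the $s-1$ largest $\hat a_j$. Define
$$q_{ij}=\lambda\mathbf 1\{i\sim j\}+\lambda^2|\mathcal N_i\cap\mathcal N_j|,\qquad q(\mathcal A,\mathcal B)=\sum_{i\in\mathcal A,\,j\in\mathcal B}q_{ij}.$$

The *restricted process* uses only the edges with an endpoint in $[k]$. Hub $j$ is *active* if at least $\varepsilon\lambda D_j$ vertices of $\mathcal N_j$ are infected in this process. Let $T_*$ be the first time at which fewer than $s$ hubs are active. By monotonicity, $T\ge T_*$.

**Proposition 5 (Lower bound).** *For each $\varepsilon\in(0,1/20]$ there is a constant $a_0(\varepsilon)$ with the following property. Suppose that $r>0$ and*

- *(C1) $\lambda\le\varepsilon/8$, and each $v>k$ has at most $\varepsilon/(4\lambda)$ neighbors in $[k]$;*
- *(C2) $\min_j\hat a_j\ge a_0(\varepsilon)k/s$ and $r\le\varepsilon s/(2k)$;*
- *(C3) $q(\mathcal A,\mathcal B)\ge18rk$ for all disjoint $\mathcal A,\mathcal B\subset[k]$ of size at least $s/2$.*

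*Then, starting with all vertices infected,*
$$\mathbb P(T_*\le t)\le(1+2rkt)\Big(\frac3{\varepsilon r}\Big)^k e^{-(1-7\varepsilon)S+2S_*}.\tag{2.1}$$

The next two lemmas verify the hypotheses for $G_n$.

**Lemma 6 (Removing the hubs).** *Let $W\ge n^c$, $H=\{i:w_i>W\}$, $N=nW^{1-\tau}$ and $\Lambda=\min\{W,\sqrt n\}^{3-\tau}$. Suppose that $\lambda^2W\log n\to0$ and $\lambda\Lambda\log n\to0$. Then $\lambda\|A_H\|\xrightarrow{\mathbb P}0$, and whp $d_i=(1+o(1))w_i$ uniformly in $i\in H$. Moreover, $|H|\le CN$, $\sum_{i\in H}w_i\le CNW$, and*
$$\mathbb E[m(H)]\le CN\log n\,\big(\lambda\min\{N,W^{3-\tau}\}+\lambda^2\Lambda^2\big).$$

**Lemma 7 (Connections between hubs).** *In the setting of Theorem 1, suppose that $a_1\ge\Gamma$, and let $k=\#\{i:a_i\ge\Gamma\}$. Then whp the following hold, with uniform error terms:*

1. *$D_j=(1+o(1))w_j$ for $j\le k$, and each $v>k$ has $o(1/\lambda)$ neighbors in $[k]$.*
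2. *$q(\mathcal A,\mathcal B)\ge k\,n^{-\kappa(b)-o(1)}$ for all disjoint $\mathcal A,\mathcal B\subset[k]$ of size at least $k/(2\sqrt{\log n})$.*
3. *If $b=\alpha/2$, then $[k]$ is a clique.*

To see where $\kappa$ comes from, take $W=n^{2b+o(1)}$. Then
$$\lambda\min\{N,W^{3-\tau}\}=n^{-\kappa_1+o(1)},\qquad\lambda^2\Lambda^2=n^{-\kappa_2+o(1)}.\tag{2.2}$$
For $b\le1/4$, we have $\kappa_1=(2\tau-5)b$ and $\kappa_2=2\kappa_1$. For $b\ge1/4$, we have $\kappa_1=(2\tau-1)b-1$ and $\kappa_2=2b-(3-\tau)$.

Both exponents are positive when $b>b_0$. For $\tau\le5/2$, this uses $(3-\tau)(2\tau-1)\ge2$. In all cases, $\kappa(b)=\min\{\kappa_1,\kappa_2\}\le b<1/2$.

### 2.2 Proof of Theorem 1

Fix a small $\varepsilon>0$. Constants $C$ do not depend on $\varepsilon$. Put $\Gamma_*=\min\{a_1,\Gamma\}$, which is of order $\log n$. Since $a_i=a_1i^{-\alpha}$,
$$\Psi=\Gamma_*+\sum_{i\ge1}(a_i-\Gamma_*)_+\ \asymp\ \Gamma_*\Big(\frac{a_1}{\Gamma_*}\Big)^{\tau-1}\ \asymp\sum_{i:\,a_i\ge\Gamma_*/2}a_i .\tag{2.3}$$
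In particular, $\Psi=n^{1-2b(\tau-1)+o(1)}$.

**Upper bound.** Apply Lemma 6 with $W=(\lambda\log n)^{-2}$. Its hypotheses hold because $\kappa_2>0$. Next, apply Proposition 4 with $t=e^{(1-\varepsilon)\Gamma_*}$. Since $N=\Psi n^{o(1)}$, equation (2.2) gives
$$t\,\mathbb E[m(H)]\le\Psi\, n^{-\varepsilon\kappa(b)+o(1)}=o(\Psi).$$

Further, whp, $\nu_i\ge\exp\big((1-2\varepsilon)\Gamma_*-(1+5\varepsilon)a_i\big)$ for all $i\in H$. The hubs with $a_i\le(1-8\varepsilon)\Gamma_*$ have $\nu_i\ge e^{\varepsilon\Gamma_*}\ge n^{c\varepsilon}$. Together they contribute $1+o(1)$ to the product.

The other hubs have $a_i\ge\Gamma_*/2$, and for these
$$-\log(1-e^{-\nu_i})\le1+\big(\log(1/\nu_i)\big)_+\le(a_i-\Gamma_*)_++10\varepsilon a_i .$$
By (2.3), whp $\log\mathbb E[T_n\mid G_n]\le(1+C\varepsilon)\Psi$. Markov's inequality gives the upper bound.

**Lower bound.** First apply Proposition 5 with $k=s=1$ and $r=\varepsilon/2$, in which case (C3) is vacuous. This gives
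$$\log T_n\ge(1-8\varepsilon)a_1\quad\text{whp},\tag{2.4}$$
which settles the case $a_1<\Gamma$.

If $a_1\ge\Gamma$, take $k$ as in Lemma 7, $s=\lceil k/\sqrt{\log n}\rceil$ and $r=n^{-\kappa(b)-\varepsilon}$. By that lemma, (C1)–(C3) hold whp. Moreover,
$$S=(1+o(1))\big(\Psi+(k-1)\Gamma\big),\qquad k\log n\le CS\le C\Psi,$$
and $S_*\le C((s-1)/k)^{1-\alpha}S=o(\Psi)$. Inserting these estimates in (2.1), we obtain, for some constant $C_1$,
$$\mathbb P(T_*\le t\mid G_n)\le(e^{\Gamma}+t)\,e^{-(1-C_1\varepsilon)\Psi}.\tag{2.5}$$

If $\Gamma\le(1-2C_1\varepsilon)\Psi$, then (2.5) shows that $\log T_n\ge(1-2C_1\varepsilon)\Psi$ whp. Otherwise $a_1\ge\Gamma>(1-2C_1\varepsilon)\Psi$, and (2.4) applies. Since $\varepsilon$ is arbitrary, the theorem follows. ∎

### 2.3 Proof of Theorem 2

For the upper bound, take $W=(\lambda\log^2n)^{-1/(3-\tau)}$. Since $1<1/(3-\tau)\le2$, Lemma 6 applies. It gives $\mathbb E[m(H)]=O(N)$ and, whp, $\sum_{i\in H}\lambda^2d_i=o(N)$. Proposition 4 with $t=60\log n$ and $\varepsilon=1/20$ yields
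$$\log\mathbb E[T_n\mid G_n]=O_{\mathbb P}(N\log n),\qquad N=n^{1-b(\tau-1)/(3-\tau)+o(1)}.$$

The lower bound uses the isoperimetric argument of [9]. Let $u=(\lambda^{-1}\log n)^{1/(3-\tau)}$, which is at most $\sqrt n$, and let $K=\#\{i:w_i\ge u\}=Nn^{o(1)}$. Edges within $[K]$ have probability at least $p=cu^2/n$, and $Kp\ge c\lambda^{-1}\log n$. By Chernoff's inequality and a union bound, whp every subset of $[K]$ with size in $[K/4,K/2]$ sends at least $K^2p/16$ edges to its complement in $[K]$.

Let $X$ be the number of infected vertices in the contact process on $[K]$. For $X\in[K/4,K/2]$, it increases at rate at least $2K$ and decreases at rate at most $K$. The drift of $2^{-X}$ is therefore nonpositive in this range, and it is at most $K2^{-K/2}$ above it. Dynkin's formula gives
$$\mathbb P(T_n\le t\mid G_n)\le2^{K/4}\big(2^{-K}+tK2^{-K/2}\big).$$
Taking $t=2^{K/8}$ completes the proof. ∎

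## 3. Upper bound on the extinction time

We prove Proposition 4 using the graphical construction. Each vertex has recovery marks at rate one, and each oriented edge has arrows at rate $\lambda$. An *infection path* moves forward in time, may follow arrows, and avoids recovery marks.

Call an event *favorable* if it is preserved when arrows are deleted and recovery marks are added. By the Harris–FKG inequality for Poisson processes [12, Theorem 20.4], favorable events are positively correlated.

A *passage* along a walk $v_0,\dots,v_l$ is a sequence of $l$ arrows along the walk, at increasing times, with no recovery mark at $v_j$ between the $j$-th and $(j+1)$-th arrows. By the Mecke formula, for any time interval $I$,
$$\begin{aligned}\mathbb E[\#\text{ passages whose first arrow lies in }I]&=|I|\,\lambda^l,\\ \mathbb E[\#\text{ passages whose time span meets }I]&\le(|I|+l-1)\,\lambda^l .\end{aligned}\tag{3.1}$$

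Consider a class of passages, specified by their walks and arrow times, whose first arrows lie in a bounded interval. If $Z$ counts them, then
$$\mathbb P(Z=0)\ge e^{-\mathbb E[Z]}.\tag{3.2}$$
Indeed, divide the interval into short pieces, and let $\pi_j$ be the probability that a passage of the class starts in piece $j$. Then $\sum_j\pi_j\le\mathbb E[Z]$, and positive correlation gives $\mathbb P(Z=0)\ge\prod_j(1-\pi_j)$. As the mesh tends to zero, $\max_j\pi_j\to0$, and (3.2) follows.

**Proof of Proposition 4.** Put $R=10\log n$. We define three types of favorable events.

*No transmission between hubs.* Let $E_1$ be the event that no passage starting in $[0,t]$ joins two distinct vertices of $H$ with its interior outside $H$.

Erase the loops of such a walk chronologically. This leaves a path counted in $m(H)$, with one closed walk of $G-H$ attached at each interior vertex. Give each walk of length $l$ the weight $\lambda^l$. The total weight of closed walks at $v$ is $((I-\lambda A_H)^{-1})_{vv}\le2$. Hence (3.1) and (3.2) give
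$$\mathbb P(E_1)\ge e^{-t\,m(H)}.$$

*No long stay outside the hubs.* Let $E_2$ be the event that no infection path remains in $G-H$ throughout an interval of length $R$ within $[0,t]$. Any such interval contains one of at most $t$ intervals of the form $[jR/2,(j+1)R/2]$. The expected number of infection paths in $G-H$ across one of these is
$$\mathbf 1^{\mathsf T}e^{(\lambda A_H-I)R/2}\mathbf 1\le n^{1-5(1-\varepsilon)}.$$
Since $t\le n$, we get $\mathbb P(E_2)\ge1/2$.

*Each hub fails once.* An *excursion* of $i\in H$ is a passage from $i$ to $i$ with interior outside $H$. For $1\le j\le M:=\lfloor t/(3R)\rfloor-1$, put $I_j=[3Rj,3Rj+\varepsilon]$. Let $E_{i,j}$ be the event that $i$ has a recovery mark in $I_j$, and that no excursion of $i$ with duration at most $R$ meets $I_j$.

The total weight of the walks with $h$ interior steps that underlie these excursions is at most $\lambda^2d_i\varepsilon^h$, because $\lambda\|A_H\|\le\varepsilon$. By (3.1), the expected number of excursions meeting $I_j$ is at most
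$$\lambda^2d_i\sum_{h\ge0}(\varepsilon+h+1)\varepsilon^h\le(1+4\varepsilon)\lambda^2d_i .$$
Thus $\mathbb P(E_{i,j})\ge(\varepsilon/2)e^{-(1+4\varepsilon)\lambda^2d_i}$. For fixed $i$, these events depend on disjoint time intervals, and $M\ge t/(90\log n)$. Therefore
$$\mathbb P\Big(\bigcup_jE_{i,j}\Big)\ge1-e^{-\nu_i}.$$

Suppose that $E_1$, $E_2$ and all the events $\bigcup_jE_{i,j}$ occur, and that an infection path runs from time $0$ to time $t$. By $E_2$, it visits $H$ during both $[0,R]$ and $[t-R,t]$. By $E_1$, it visits only one hub $i$, and by $E_2$ its excursions last at most $R$. Choose $j$ such that $E_{i,j}$ occurs. At the recovery mark in $I_j$ the path is away from $i$, so one of its excursions meets $I_j$. This is a contradiction.

Positive correlation now gives
$$\mathbb P(T\le t)\ge\tfrac12e^{-t\,m(H)}\prod_{i\in H}(1-e^{-\nu_i}).$$
Finally, $\mathbb E[T]\le t/\mathbb P(T\le t)$ by monotonicity and the Markov property. ∎

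## 4. Lower bound on the extinction time

We work with the restricted process $\xi_t$, whose generator we denote by $\mathcal L$. For $j\le k$, let $\sigma_j=\mathbf 1\{j\in\xi\}$ and $Y_j=|\xi\cap\mathcal N_j|$. Put $z=(1-2\varepsilon)\lambda$, and define
$$f_j=\varepsilon^{-(1-\sigma_j)}(1+z)^{-Y_j},\qquad h_j=r^{-1}e^{-(1-6\varepsilon)\hat a_j},$$
$$\varphi_j=f_j+h_j\big(1+r(1-\sigma_j)\big),\qquad F=\prod_{j\le k}\varphi_j .$$
Call hub $j$ *weak* if $f_j>h_j$. Write $x_j=f_j/\varphi_j$, so that $x_j\ge1/3$ for every weak hub.

**Lemma 8 (Drift).** *Under (C1)–(C3), $\mathcal LF\le2rkF$ in every state. If at least $s$ hubs are weak and at least $s$ hubs are active, then $\mathcal LF\le-rkF$. No hub is weak in the fully infected state.*

**Proof of Proposition 5 subject to Lemma 8.** A weak hub has $\varphi_j\le3/\varepsilon$, and any other hub has $\varphi_j\le3h_j$. Also $h_j\ge e^{-\hat a_j}$. Hence, if fewer than $s$ hubs are weak, then
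$$F\le F^*:=\Big(\frac3{\varepsilon r}\Big)^ke^{-(1-6\varepsilon)S+S_*}.$$
By Lemma 8, $\mathcal LF\le2rkF^*$ at all times before $T_*$.

An inactive hub has $\varphi_j\ge e^{-\lambda Y_j}\ge e^{-\varepsilon\hat a_j}$, and every hub has $\varphi_j\ge e^{-\hat a_j}$. Thus $F(\xi_{T_*})\ge e^{-\varepsilon S-S_*}$. Dynkin's formula gives, for any initial state,
$$\mathbb P(T_*\le t)\le e^{\varepsilon S+S_*}\big(F(\xi_0)+2rktF^*\big).\tag{4.1}$$
In particular, (2.1) holds from every state with no weak hub. ∎

We record one more consequence for Section 6. The process $e^{rkt}F(\xi_t)$ is a supermartingale while both counts in Lemma 8 are at least $s$, and $\max F/\min F\le(3/\varepsilon)^ke^S$. Therefore, from any initial state,
$$\mathbb P\big(T_*>t,\text{ and at least }s\text{ hubs are weak throughout }[0,t]\big)\le(3/\varepsilon)^ke^{S-rkt}.\tag{4.2}$$

**Proof of Lemma 8.** For any vertex $v$, let $J_v$ be the number of its infected neighbors in $[k]$.

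When $v>k$ recovers, $\varphi_j$ is multiplied by $1+zx_j$ for each hub $j\sim v$. When $v$ is infected, which happens at rate $\lambda J_v$, the multiplier is $1-zx_j/(1+z)$. By (C1), $\sum_{j\sim v}zx_j\le\varepsilon/4$. The relative changes of $F$ in these two transitions are thus at most
$$(1+\varepsilon/4)\,z\sum_{j\sim v}x_j\qquad\text{and}\qquad-\tilde z\sum_{j\sim v}x_j,$$
where $\tilde z=(1-\varepsilon/4)z/(1+z)$. Note that $\tilde z\ge(1-3\varepsilon/8)z\ge\lambda/2$.

Adding the transitions of the hubs, we obtain $\mathcal LF/F\le\sum_jQ_j$, where
$$Q_j=x_j\Big[(1+\tfrac\varepsilon4)zY_j-\tilde z\lambda\sum_{v\in\mathcal N_j\setminus\xi}J_v\Big]+\begin{cases}x_j/\varepsilon+r,&\sigma_j=1,\\[2pt]-\lambda(Y_j+J_j)\big((1-\varepsilon)x_j+rh_j/\varphi_j\big),&\sigma_j=0.\end{cases}$$

*Healthy hubs.* Let $\sigma_j=0$. We have $(1+\varepsilon/4)z\le(1-7\varepsilon/4)\lambda$. By (C1),
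$$\sum_{v\in\mathcal N_j\setminus\xi}J_v\ge\sum_{i:\,\sigma_i=1}|\mathcal N_i\cap\mathcal N_j|-\frac{\varepsilon Y_j}{4\lambda}.$$
It follows that
$$Q_j\le-\lambda Y_j\,\frac{\varepsilon f_j/2+rh_j}{\varphi_j}-\frac{x_j}2\sum_{i:\,\sigma_i=1}q_{ij}\le-\frac{r\lambda Y_j}2-\frac{x_j}2\sum_{i:\,\sigma_i=1}q_{ij},\tag{4.3}$$
where the last step uses $r\le\varepsilon/2$ and $\varphi_j\le f_j+2h_j$.

*Infected hubs.* Let $\sigma_j=1$, so that $J_v\ge1$ for all $v\in\mathcal N_j$. If $Y_j\le(1-2\varepsilon)\lambda D_j$, then the square bracket is at most
$$\big[(1-7\varepsilon/4)-(1-\varepsilon/2)\big]z\lambda D_j\le-\varepsilon\hat a_j .$$
For large $a_0(\varepsilon)$, this gives
$$Q_j\le r-x_j .\tag{4.4}$$

Otherwise $u:=\lambda Y_j>(1-2\varepsilon)\hat a_j$. Then $f_j\le e^{-(1-3\varepsilon)u}$, and $u+1/\varepsilon\le e^{\varepsilon u}$ for large $a_0(\varepsilon)$. Consequently,
$$(u+1/\varepsilon)f_j\le e^{-(1-4\varepsilon)u}\le rh_j .$$
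So $Q_j\le2r$, and $j$ is not weak. This case covers the fully infected state.

We have shown that $Q_j\le2r$ in every case, which is the first claim. Now suppose that at least $s$ hubs are weak and at least $s$ are active. There are three possibilities.

- At least $s/2$ weak hubs are infected. Each has $Q_j\le-1/4$ by (4.4), so $\sum_jQ_j\le2rk-s/8$.
- At least $s/2$ active hubs are healthy. By (4.3), $\sum_jQ_j\le2rk-r\varepsilon s\min_j\hat a_j/4$.
- Neither holds. Then the set $\mathcal A$ of infected active hubs and the set $\mathcal B$ of healthy weak hubs are disjoint, and each has size at least $s/2$. By (4.3), $\sum_jQ_j\le2rk-q(\mathcal A,\mathcal B)/6$.

By (C2) and (C3), each bound is at most $-rk$, provided $a_0(\varepsilon)\ge12/\varepsilon$. ∎

## 5. Connectivity structure of the hubs

Comparison with integrals gives $\ell_n\asymp n$ and
$$\begin{gathered}\#\{i:w_i>u\}\le Cnu^{1-\tau},\qquad\sum_{w_i>u}w_i\le Cnu^{2-\tau},\\ \sum_{w_i\le u}w_i^2\le Cnu^{3-\tau},\qquad\sum_iw_i^{\tau-1}\le Cn\log n .\end{gathered}\tag{5.1}$$
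Also, at least $cnu^{1-\tau}$ weights lie in $[u,2u)$ when $c_F\le u=o(w_1)$.

We have $p_{iv}=(1-o(1))w_iw_v/\ell_n$ uniformly for $w_v\le(n/w_1)^{1/2}$, and these $v$ carry all but $o(n)$ of the total weight. Hence, if the complement of a set $U$ has weight $o(n)$, then
$$\sum_{v\in U\setminus\{i\}}p_{iv}=(1+o(1))w_i\qquad\text{uniformly in }i.\tag{5.2}$$
By Chernoff's inequality, whp the corresponding neighbor counts are $(1+o(1))w_i$ for all $i$ with $w_i\ge n^c$. Likewise, whp $d_i\le2w_i+C\log n$ for all $i$.

**Proof of Lemma 6.** The claims about degrees and weights follow from (5.1) and (5.2).

Let $P=\mathbb E[A_H]$. Each entry of $P$ is at most $(w_uw_v/\ell_n)^\theta$, both for $\theta=1$ and for $\theta=(\tau-1)/2$. Comparison with these two rank-one matrices gives
$$\|P\|\le C\min\{W^{3-\tau},\ n^{(3-\tau)/2}\log n\}\le C\Lambda\log n .$$

The matrix $A_H-P$ is a sum of independent centered symmetric matrices of norm at most one, whose variances sum to a matrix of norm at most $W$. The matrix Bernstein inequality [18, Theorem 1.4] states that
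$$\mathbb P(\|A_H-P\|\ge x)\le2n\exp\Big(-\frac{x^2}{2W+2x/3}\Big).$$
Taking $x=3\sqrt{W\log n}$ proves that $\lambda\|A_H\|\xrightarrow{\mathbb P}0$.

For $v\notin H$, put $g_v=\sum_{i\in H}p_{iv}$, so that $g_v\le CN\min\{1,w_vW/n\}$. Bounding $\min\{1,x\}^2$ by $x^2$ and by $x^{\tau-1}$, and using (5.1), we find
$$\|g\|^2\le CN\Lambda^2\log n .$$
Similarly, $\sum_{i\ne j\in H}p_{ij}\le CN\min\{N,W^{3-\tau}\}$. The edges of a self-avoiding path are independent, so
$$\mathbb E[m(H)]\le2\lambda\sum_{i\ne j\in H}p_{ij}+\sum_{l\ge2}(2\lambda)^l\|g\|^2\|P\|^{l-2}.$$
Since $\lambda\|P\|\to0$, the claim follows. ∎

**Proof of Lemma 7.** We have $w_k=n^{2b+o(1)}$ and $k\asymp nw_k^{1-\tau}$. Put $p=\frac12\min\{1,w_k^2/\ell_n\}$. Then $p_{ij}\ge p$ for $i,j\le k$, and by (2.2),
$$\lambda kp=n^{-\kappa_1+o(1)}.$$

A vertex $v>k$ has at most $Ckp$ neighbors in $[k]$ in expectation. Since $\kappa_1>0$ and $b>0$, Chernoff's inequality and (5.2) give Part 1.

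If $b=\alpha/2$, then $k=n^{o(1)}$ and $1-p_{ij}\le\ell_n/w_k^2=n^{1-2\alpha+o(1)}$ for $i,j\le k$. A union bound gives Part 3.

For Part 2, we first count direct edges. We claim that whp every admissible pair $\mathcal A,\mathcal B$ is joined by at least $|\mathcal A||\mathcal B|p/2$ edges. For $b=\alpha/2$, this follows from Part 3. For $b<\alpha/2$, we have $kp\ge n^c$. The failure probability for one pair is at most $\exp(-k^2p/(32\log n))$, and there are at most $3^k$ pairs. This proves the claim, and hence
$$q(\mathcal A,\mathcal B)\ge kn^{-\kappa_1-o(1)}.$$
This suffices when $b\le1/4$.

If $b>1/4$, consider the vertices with weight in $[\ell_n/w_k,2\ell_n/w_k)$. They lie outside $[k]$, and there are at least $M=cn^{2-\tau}w_k^{\tau-1}$ of them, with $M$ polynomially large. Each is adjacent to each hub independently with probability at least $1/2$. So whp $|\mathcal N_i\cap\mathcal N_j|\ge M/8$ for all distinct $i,j\le k$. Since $kM\asymp n^{3-\tau}$,
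$$q(\mathcal A,\mathcal B)\ge\frac{\lambda^2Mk^2}{32\log n}=kn^{-\kappa_2-o(1)}.$$
Taking the better of the two bounds completes the proof. ∎

## 6. Proof of Theorem 3

We need the distance from a typical vertex to the hubs. The arguments for this are standard [7, 16], and we include them in the form required here.

**Lemma 9 (Distance to the hubs).** *Fix $\delta\in(0,1)$.*

1. *There is a sequence $\Delta_n=n^{o(1)}$ such that, for all but $o_{\mathbb P}(n)$ vertices $v$, every vertex within distance $(1-\delta)L_n$ of $v$ has degree at most $\Delta_n$.*
2. *The number of vertices within distance $(1+\delta)L_n$ of vertex $1$ is $(\zeta+o_{\mathbb P}(1))n$.*

**Proof of Theorem 3 subject to Lemma 9.** By monotonicity, we may take $\lambda=(1\pm\delta)\lambda_c(n)$. Then $b=\alpha/2$ and $a_1/\log n\to\infty$. By (1.1),
$$\Psi=(1+o(1))(1\pm\delta)^{2(\tau-1)}L_n\log(1/\lambda).\tag{6.1}$$

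*Below the threshold.* By Theorem 1 and (6.1), whp the process dies out before time $t=\lambda^{-(1-\delta)L_n}$. Let $l=\lfloor(1-\delta/2)L_n\rfloor$, and let $v$ be as in Lemma 9(1), applied with $\delta/2$.

Whp vertex $1$ has degree larger than $\Delta_n$, so its distance from $v$ exceeds $l$. An infection path from $1$ to $v$ therefore ends with a passage of length $l$. There are at most $\Delta_n^l$ possible walks for this passage. By (3.1), the probability that $v$ is infected by time $t$ is at most
$$t(\lambda\Delta_n)^l=\lambda^{(\delta/2-o(1))L_n}\to0 .$$
Hence $\mathrm{Cov}_n=o_{\mathbb P}(n)$.

*Above the threshold.* Fix a small $\varepsilon>0$, and choose $k,s,r$ as in Section 2.2. Here $k=O(\log\log n)$, so $s=1$.

With probability $e^{-4\varepsilon}$, vertex $1$ has no recovery mark in $[0,4\varepsilon]$. In that case, in the process on the star $\{1\}\cup\mathcal N_1$, each leaf is infected at time $4\varepsilon$ independently with probability at least $3.5\,\varepsilon\lambda$. Thus whp $Y_1\ge3\varepsilon\lambda D_1$, and so $f_1\le e^{-2\varepsilon\hat a_1}$.

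Apply (4.1) to this single star, with its own parameters $k=s=1$ and $r=\varepsilon/2$. Since $\hat a_1/\log n\to\infty$, whp hub $1$ remains active for a further time $n$. By monotonicity, the same holds in the restricted process on all $k$ stars.

For that process, $S=O(\log^2n)$ and $rn\ge n^{0.4}$. By (4.2), whp it reaches a state with no weak hub within this period. From that state, (2.5) applies by the strong Markov property.

Put $t=\lambda^{-(1+\delta)L_n}$. By (6.1), for small $\varepsilon$ we conclude the following. With probability at least $1-4\varepsilon-o(1)$, some hub is active at every moment of an interval of length $t$ that starts at a stopping time. Call this event $\mathcal E$. Since $[k]$ is a clique, there is an infected vertex within distance two of vertex $1$ throughout this interval.

Let $v$ be within distance $(1+\delta/2)L_n$ of vertex $1$, and put $l=\lfloor(1+\delta/2)L_n\rfloor+2$. The infection crosses a given edge in one unit of time with probability at least $e^{-2}(1-e^{-\lambda})\ge\lambda/10$. Making one attempt in each period of length $l$, we obtain
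$$\mathbb P(\mathcal E,\ v\text{ is never infected}\mid G_n)\le\big(1-(\lambda/10)^l\big)^{\lfloor t/l\rfloor}\to0 .$$
By Lemma 9(2), $\mathrm{Cov}_n\ge(\zeta-o_{\mathbb P}(1))n$ on $\mathcal E$. The coverage is at most the size of the largest component, and $\varepsilon$ is arbitrary. The theorem follows. ∎

**Proof of Lemma 9.** For Part 1, choose $g>1/(\tau-2)$ such that $g^{(1-\delta)L_n}\le(\log n)^{1-\delta/2}$. Put $u_j=(\log n)^{g^j}$. All but $o(n)$ vertices have weight at most $u_0$.

Fix such a vertex $v_0$. By (5.1), the expected number of self-avoiding paths $v_0,\dots,v_l$ with $w_{v_j}\le u_j$ for $j<l$ and $w_{v_l}>u_l$ is at most
$$C^lu_0u_l^{2-\tau}\prod_{j=1}^{l-1}u_j^{3-\tau}\le C^l(\log n)^{-cl}.$$
The last step uses $g(\tau-2)>1$, or equivalently $(3-\tau)/(g-1)<\tau-2$. The sum over $l\ge1$ tends to zero. So whp all vertices within distance $(1-\delta)L_n$ of $v_0$ have weight at most $u_{\lfloor(1-\delta)L_n\rfloor}=n^{o(1)}$. Since whp $d_i\le2w_i+C\log n$ for all $i$, Part 1 follows.

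For Part 2, we use two standard facts; see [3] and [10, Chapter 3].

- The weighted neighborhood of a uniform vertex converges locally to a branching process in which an individual of weight $w$ has $\mathrm{Poisson}(w)$ children. The children have i.i.d. weights drawn from the size-biased limiting weight distribution.
- The largest component has $(\zeta+o_{\mathbb P}(1))n$ vertices, where $\zeta$ is the survival probability of this process.

On survival, the process contains arbitrarily large weights. Given $K$ and $\varepsilon$, there is thus an $R$ such that a uniform vertex lies within distance $R$ of a vertex of weight at least $K$ with probability at least $\zeta-\varepsilon-o(1)$. Let $x$ be a closest such vertex, with ties broken by index. The choice of $x$ depends only on edges having an endpoint of weight below $K$.

Now choose $1<g<1/(\tau-2)$ with $1/\log g<(1+\delta/2)/|\log(\tau-2)|$. Put $\beta=1/(1+g)$, so that $\beta>1-\alpha$, and let $u_j=w_x^{g^j}$. While $u_j<n^\beta$, look for an edge from the current vertex to a vertex with weight in $[u_{j+1},2u_{j+1})$.

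For large $K$, these layers are disjoint, so the edges examined have not been revealed before. Since $u_ju_{j+1}\le n$, step $j$ fails with probability at most
$$\exp\big(-cu_j^{\,1-g(\tau-2)}\big).$$
The sum of these probabilities is at most $\varepsilon$ for large $K$. After at most $(1+\delta/2)L_n+1$ steps, we reach a vertex of weight at least $n^\beta$. Because $\alpha+\beta>1$, this vertex is whp equal or adjacent to vertex $1$.

The expected fraction of vertices within distance $(1+\delta)L_n$ of vertex $1$ is therefore at least $\zeta-o(1)$. This fraction is also at most $\zeta+o_{\mathbb P}(1)$, which proves Part 2. ∎

## 7. Conclusion

On simple scale-free graphs with infinite variance, the infection becomes global when its lifetime reaches the time needed to cross the distance $L_n$ from the hubs to a typical vertex. About $\log\log n$ hubs cooperate to achieve this, and their mutual transmission rate fixes the constant in the threshold. Two questions remain for $\tau<5/2$: the behavior within the discontinuous transition at $\lambda\asymp n^{-(3-\tau)/2}$, and the constant in $\log T_n$ above it.
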